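\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\slnf}{SL_n(F)}
\newcommand{\slnft}{SL_n(F[t])}
\newcommand{\zz}{\mathbb Z}
\newcommand{\zq}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\St}{\mathrm{St}}

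\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Twisted Cohomology of $SL_n(F[t])$ below the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $F$ be a field of characteristic zero. Knudson \cite{K1} proved that $\slnf$ and $\slnft$ have the same homology with constant coefficients. In \cite{K2} he took as coefficients an irreducible rational representation $V$, with $\slnft$ acting through $t\mapsto 0$, and compared the two groups $H^1$. They agree unless $V$ is the adjoint representation. In that case they differ by one copy of $F$ if $n\ge3$, and by an infinite dimensional space if $n=2$. In this paper we compute $H^i(\slnft,V)$ for every $V$ and every $i\le n-2$, and we show that the answer does not extend to $i=n-1$.

Put $G=SL_n$ and $\fg=\mathfrak{sl}_n(F)$. Let $\mathsf H(q)\subset\fg^{\otimes q}$ be the common kernel of the following maps:
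\begin{itemize}
\item replace two of the factors by their bracket;
\item replace some of the factors, taken in any order, by the trace of their product.
\end{itemize}
For an $F$-vector space $\Omega$, regard $\Lambda^q(\fg\otimes\Omega)$ as the space of alternating tensors in $\fg^{\otimes q}\otimes\Omega^{\otimes q}$, and set
$$\cH_q(\Omega)=\Lambda^q(\fg\otimes\Omega)\cap\bigl(\mathsf H(q)\otimes\Omega^{\otimes q}\bigr).$$
Thus $\cH_0(\Omega)=F$ and $\cH_1(\Omega)=\fg\otimes\Omega$.

\medskip

\noindent{\bf Theorem.} ({\em cf.} Theorems \ref{main} and \ref{sharp}) {\em Let $\Omega=\Omega^1_{F/\zq}\oplus F\,dt$. For $i\le n-2$, cup products give an isomorphism
$$H^i(\slnft,V)\cong\bigoplus_{q=0}^{i}H^{i-q}\bigl(\slnf,\Hom_G(\cH_q(\Omega),V)\bigr),$$
where the coefficients on the right are constant. The same formula with $\Omega=\Omega^1_{F/\zq}$ computes $H^i(\slnf,V)$. For every $F$ and every $n\ge2$, the cup product map to $H^{n-1}(\slnft,\Ad)$ has infinite dimensional cokernel.}

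\medskip

Two special cases are worth stating (see Section \ref{sec:main}); in both, $i\le n-2$. For every $F$,
$$H^i(\slnft,\Ad)\cong H^i(\slnf,\Ad)\oplus H^{i-1}(\slnf,\mathfrak{gl}_n(F)).$$
If $F$ is a number field, then
$$H^i(\slnft,V)\cong\begin{cases}H^{i-|\nu|}(\slnf,F)&V=V_\nu\text{ for a partition $\nu$, }|\nu|\le i,\\0&\text{otherwise.}\end{cases}$$
Here $V_\nu$ has highest weight $(\nu_1,\nu_2,\dots,0,\dots,0,\dots,-\nu'_2,-\nu'_1)$, and $\nu'$ is the conjugate partition. The groups on the right are known by the work of Borel and Yang \cite{BY}. Knudson's theorem for $n\ge3$ is the case $i=1$ of our formula, and his infinite family for $n=2$ is the first instance of its failure in degree $n-1$.

The closest earlier work is \cite{K2}, together with its sequel \cite{K3} on finite fields and number fields. For $GL_n$ with $n$ large compared with both $i$ and $V$, twisted homology is accessible through the stability theorems of Dwyer \cite{Dw} and van der Kallen \cite{vdK} and Scorichenko's description of the stable groups (see \cite{Dj}). Stability of slope one with constant coefficients is proved for a large class of rings in \cite{BMS}. Our range is independent of $V$ and is optimal, and the spaces $\cH_q(\Omega)$ are defined for the given $n$ rather than stably. The representations $V_\nu$ are those which occur in low degrees in the homology of the Lie algebra $t\fg[t]$, by Kostant \cite{Ko2} and Garland--Lepowsky \cite{GL}. When $F$ is not algebraic over $\zq$ we need a counterpart of this calculation in several variables, and much of the paper is devoted to it. We do not compute the groups in degrees $i\ge n-1$, and we do not treat positive characteristic.

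The proof has two parts. The first reduces the problem to the upper triangular unipotent subgroup. Section \ref{sec:ss} derives a spectral sequence from Soul\'e's fundamental domain, and Section \ref{sec:red} uses weights to show that most of it vanishes.

The second part is a Lie algebra computation. Section \ref{sec:lie} expresses the relevant cohomology through $G$-invariant cochains. Section \ref{sec:for} shows that it is detected on chains whose roots form a forest. Section \ref{sec:pow} proves a freeness property of power sums, which also confirms a prediction of Bergeron \cite{Be} on diagonal coinvariants. These are combined in Section \ref{sec:comp}. The formula is proved in Section \ref{sec:main}, and degree $n-1$ is treated in Section \ref{sec:sharp}.

\medskip

\noindent{\em Notation.} We write $r=n-1$. The ring $R$ is $F$ or $F[t]$, and $\Gamma=G(R)$. The diagonal torus and the upper triangular unipotent subgroup are $T$ and $U$, with Lie algebras $\fh$ and $\fu$. The set of simple roots is $S$. For $J\subset S$, the standard parabolic subgroup is $P_J=L_J\ltimes U_J$, where $L_J$ has simple roots $J$. We denote by $\St_J$ the Steinberg module of $L_J(F)$, with $\St_\emptyset=\zz$. The matrix units are $E_{ij}$. A subscript $+$ denotes an augmentation ideal, and derived tensor products are formed with the normalized bar complex.

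\section{A Spectral Sequence}\label{sec:ss}

For $J\subset S$ put $\Pi_J=L_J(F)\ltimes U_J(R)$. This is the group of elements of $P_J(R)$ whose diagonal blocks are constant, so $\Pi_I\cap\Pi_J\subset\Pi_{I\cap J}$. Call a tuple $(g_0,\dots,g_k)$ of elements of $\Gamma$ {\em small} if it lies in a left coset of some $\Pi_J$. There is then a least such $J$, the {\em type} of the tuple. Let $Z_\bullet$ be the subcomplex of the homogeneous bar complex of $\Gamma$ spanned by the small tuples.

\begin{lemma}\label{small}
The complex $Z_\bullet$ is a free $\zz\Gamma$-resolution of $\zz$.
\end{lemma}

\begin{proof}
If $R=F$, every tuple is small. Let $R=F[t]$. By Soul\'e \cite{So} (see also \cite[Section 2]{K2}), $\Gamma$ acts on a Bruhat--Tits building with a sector $\cT$ as strict fundamental domain. The points of $\cT$ are the sequences $x_1\ge\dots\ge x_n=0$, and the stabilizer of such a point is given by the conditions $\deg g_{ij}\le x_i-x_j$. Hence a finite subset of $\Gamma$ fixes a point of $\cT$ if and only if it lies in some $\Pi_J$.

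It follows that $g_0\cT\cap\dots\cap g_k\cT$ is nonempty exactly when $(g_0,\dots,g_k)$ is small. These intersections are convex subcomplexes. So the nerve of the cover $\{g\cT\}$ has the homotopy type of the building, which is contractible. The complex of ordered chains of this nerve is $Z_\bullet$.
\end{proof}

The filtration by type is an analogue of Quillen's rank filtration \cite{Q2}.

\begin{prop}\label{ss}
For a bounded complex $M$ of $\Gamma$-modules there is a spectral sequence
$$E^1_{j,k}=\bigoplus_{|J|=j}H_k(\Pi_J,\St_J\otimes M)\Longrightarrow H_{j+k}(\Gamma,M).$$
\end{prop}

\begin{proof}
Filter $Z_\bullet$ by the cardinality of the type. The $j$th quotient is
$$\bigoplus_{|J|=j}\Ind_{\Pi_J}^\Gamma(D_J/D'_J),$$
where $D_J$ is spanned by all tuples in $\Pi_J$, and $D'_J$ by those lying in a coset of $\Pi_I\cap\Pi_J$ for some maximal proper subset $I\subset J$. The group $\Pi_I\cap\Pi_J$ is the inverse image in $\Pi_J$ of a maximal parabolic subgroup of $L_J(F)$. Thus $D'_J$ is the chain complex of a union of simplices whose nerve is the Tits building of $L_J(F)$. By the Solomon--Tits theorem, the complex of free modules $D_J/D'_J$ has homology $\St_J$, concentrated in degree $|J|$. Now tensor with $M$ over $\Gamma$.
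\end{proof}

\section{Reduction}\label{sec:red}

In this section modules are $\zq$-vector spaces. An algebraic character $\mu$ of $T$ is a {\em weight} of a $T(\zq)$-module $E$ if the generalized eigenspace $E_\mu$ is nonzero. Call an $L_J(R)$-module {\em tame} if it has a finite filtration whose quotients are subquotients of modules
$$E_0\otimes_\zq(E_1\otimes_\zq R)\otimes_\zq\dots\otimes_\zq(E_k\otimes_\zq R),$$
where $E_0$ is trivial and $E_1,\dots,E_k$ are finite dimensional rational representations of $L_J$ over $\zq$. For example, $V$ and $V^*$ are tame $\Gamma$-modules.

Over $L_J(\zq)$, the quotients of such a filtration are rational representations with finitely many weights. So a tame module is a finite direct sum of generalized weight spaces, and its set of weights is stable under the Weyl group of $L_J$.

\begin{lemma}\label{tame}
Let $E$ be a tame $L_J(R)$-module, let $I\subset J$, and put $U'=(U_I\cap L_J)(R)$.
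\begin{enumerate}
\item $H_p(U',E)$ is a tame $L_I(R)$-module. Each of its weights is the sum of a weight of $E$ and $p$ positive roots of $L_J$.
\item Each weight of the kernel of $E\to H_0(U',E)$ is the sum of a weight of $E$ and at least one positive root of $L_J$.
\item If $I=\emptyset$, each weight $\mu$ of $H_0(U',E)$ satisfies $\langle\mu,\alpha^\vee\rangle\le0$ for all $\alpha\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $E$ has a finite filtration whose quotients are tame $L_I(R)$-modules with trivial action of $U'$. The group $U'$ has a central series whose quotients have the form $E'\otimes R$, where the weights of $E'$ are positive roots of $L_J$. The rational homology of a $\zq$-vector space is its exterior algebra. So (1) follows from the Hochschild--Serre spectral sequence.

For (2), filter $E$ by the powers of the augmentation ideal of $U'$. This filtration is finite, and its $k$th quotient is an image of $H_1(U')^{\otimes k}\otimes E$. For (3), note that $H_0(U',E)$ is a quotient of $H_0((U\cap L_J)(\zq),E)$. By right exactness, the weights of the latter are lowest weights of representations of $L_J$.
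\end{proof}

Let $M$ be a bounded complex of $\Gamma$-modules whose homology is tame and vanishes in negative degrees. By Lemma \ref{tame}, each $H_j(U_J(R),M)$ is a tame $L_J(R)$-module. We shall use the spectral sequence
\begin{equation}\label{hs}
E^2_{p,k}=H_p\bigl((U\cap L_J)(R),H_k(U_J(R),M)\bigr)\Longrightarrow H_{p+k}(U(R),M).
\end{equation}

\begin{lemma}\label{survive}
Let $\Sigma$ be a set of characters which is stable under subtracting elements of $J$. If $H_j(U_J(R),M)$ has a weight in $\Sigma$, then so does $H_{j'}(U(R),M)$ for some $j'\le j$.
\end{lemma}

\begin{proof}
Take $j'$ minimal such that $H_{j'}(U_J(R),M)$ has a weight in $\Sigma$, and among these weights take one, $\mu$, of least height. In weight $\mu$, the rows $k<j'$ of (\ref{hs}) vanish by Lemma \ref{tame}(1), and $E^2_{0,j'}\ne0$ by Lemma \ref{tame}(2). So this term survives.
\end{proof}

The next argument treats one simple root at a time, in the manner of Demazure's proof of Bott's theorem \cite{De}.

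\begin{lemma}\label{zeros}
Let $\mu=\sum_{\alpha\in S}\mu_\alpha\alpha$ be a nonzero weight of $H_j(U(R),M)$ with all $\mu_\alpha\le0$. Then at most $j$ of the $\mu_\alpha$ vanish.
\end{lemma}

\begin{proof}
We use induction on $j$, and we may assume that some coefficient vanishes. Since the Dynkin diagram is connected, there is an $\alpha$ with $\mu_\alpha=0$ which is adjacent to the support of $\mu$. Then $\langle\mu,\alpha^\vee\rangle>0$.

Take $J=\{\alpha\}$ in (\ref{hs}). Some term $E^2_{p,j-p}$ has the weight $\mu$, and $p\ge1$ by Lemma \ref{tame}(3). Hence $\mu-p\alpha$ is a weight of $H_{j-p}(U_J(R),M)$. By Lemma \ref{survive}, some $\mu-c\alpha$ with $c\ge1$ is a weight of $H_{j'}(U(R),M)$ with $0\le j'<j$. This weight has one vanishing coefficient fewer than $\mu$, and the induction hypothesis applies to it.
\end{proof}

\begin{prop}\label{reduction}
If $H_j(U(R),M)_0=0$ for $j<r$, then $H_j(\Gamma,M)=0$ for $j<r$.
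\end{prop}

\begin{proof}
Let $J\subset S$ and $j<r-|J|$, and put $E=H_j(U_J(R),M)$. We claim that no weight of $E$ lies in $\zq J$. Otherwise, applying the Weyl group of $L_J$, we find a weight in
$$\Sigma=\Bigl\{\sum_{\alpha\in J}\mu_\alpha\alpha:\mu_\alpha\le0\Bigr\}.$$
By Lemma \ref{survive}, some $H_{j'}(U(R),M)$ with $j'\le j$ has a weight in $\Sigma$. This weight is nonzero by hypothesis, and at least $r-|J|$ of its coefficients vanish. This contradicts Lemma \ref{zeros}.

Choose a cocharacter $\eta$ orthogonal to $J$ but to no weight of $E$. The element $\eta(2)$ is central in $L_J(F)$ and acts trivially on $\St_J$, while $\eta(2)-1$ is invertible on $E$. Therefore $H_*(L_J(F),\St_J\otimes E)=0$. It follows that $H_k(\Pi_J,\St_J\otimes M)=0$ for $k<r-|J|$, and Proposition \ref{ss} finishes the proof.
\end{proof}

\section{Invariant Cochains}\label{sec:lie}

Let $A$ be a commutative $F$-algebra with an augmentation $A\to F$, whose kernel we denote by $\fm$. The Lie algebra $\fg\otimes A$ acts on $V^*$ through the augmentation. Its Chevalley--Eilenberg complex contains the subcomplex
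$$C(A)=\bigl(\Lambda(\fu\otimes A)\otimes V^*\bigr)^T.$$
We must compute $H_q(C(A))$ for $q<r$.

In Sections \ref{sec:lie}--\ref{sec:pow}, $\Omega$ is a finite dimensional vector space and $A=\Sym\Omega$. The grading of $A$ induces a second grading on all complexes, which we call the {\em order}. Differentials preserve it, and duals are taken one order at a time.

Put $\fk=\fg\otimes\fm$ and $\fc=\fu\otimes\fm$. Let $\cE=\Lambda\fk^*$ be the cochain algebra of $\fk$, and set
$$\cI=\cE^G,\qquad\cE_V=(\cE\otimes V)^G,\qquad\cB_V=\cE_V\Lo_{\cI}F.$$
Thus $\cE_V$ is the complex of relative cochains $C^*(\fg\otimes A,\fg;V)$. An element of $\cI$ vanishes on chains of nonzero $T$-weight. So the restriction $\cE_V\to C(A)^*$ kills $\cI_+\cE_V$, and it induces a map $\cB_V\to C(A)^*$.

We recall Kostant's theorem \cite{Ko1}: if $W$ is irreducible of highest weight $\lambda$, the weights of $H^k(\fu,W)$ are the $w(\lambda+\rho)-\rho$, where $w$ runs over the Weyl group elements of length $k$ and $\rho$ is half the sum of the positive roots.

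\begin{prop}\label{compare}
The map $H^q(\cB_V)\to H^q(C(A)^*)$ is bijective for $q<r$.
\end{prop}

\begin{proof}
Let $\cD=C^*(\fu\otimes A,F[G])^T$, where $\fu$ and $T$ act on the coordinate ring $F[G]$ by right translation. The group $G$ acts on $\cD$ by left translation, and $(\cD\otimes V)^G=C(A)^*$. Sending $\xi\in\fk^*$ to the function $g\mapsto(\xi\circ\Ad\,g)|_{\fc}$ defines an equivariant map of differential graded algebras $\cE\to\cD$, which induces the restriction maps above. Let $Q$ be the cone of
$$\cE\Lo_{\cI}F\lra\cD.$$
It suffices to show that $H^j(Q)=0$ for $j<r$. Note that $Q^G$ is acyclic, since $\cI\Lo_\cI F\simeq F=\cD^G$.

We first show that $G$ acts trivially on $H^k(F\Lo_\cE\cD)$ for $k<r$. Filter the bar complex by the total number of factors from $\fk^*$ and $\fc^*$. This filtration is finite in each order, and passing to the associated graded complex discards the brackets of $\fk$ and $\fc$. After the substitution $\xi\mapsto\xi\circ\Ad\,g$ in each bar factor, the graded complex becomes
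$$C^*\bigl(\fu,\,F[G]\otimes(F\Lo_{\Lambda\fk^*}\Lambda\fc^*)\bigr)^T,$$
with $G$ acting on $F[G]$ alone. The cohomology of $F\Lo_{\Lambda\fk^*}\Lambda\fc^*$ is $\Sym(\fk/\fc)^*$, in total degree zero. Hence $H^k(F\Lo_\cE\cD)$ is built from subquotients of
$$H^k\bigl(\fu,\,F[G]\otimes\Sym(\fk/\fc)^*\bigr)^T.$$

The weights of $\Sym(\fk/\fc)^*$ are sums of positive roots. By Kostant's theorem, the summand $W^*\otimes W$ of $F[G]$ can therefore contribute only if, for some $w$ of length $k$, all the simple root coefficients of $w(\lambda+\rho)-\rho$ are $\le0$. If $k<r$, some simple reflection $s_\alpha$ does not occur in a reduced word for $w$. The coefficient of $\alpha$ is then the same as in $\lambda$, and it is positive unless $\lambda=0$. This proves our assertion.

Since $G$ acts trivially on $F\Lo_\cE(\cE\Lo_\cI F)\simeq F\Lo_\cI F$, it acts trivially on $H^k(F\Lo_\cE Q)$ for $k<r$. Now let $j$ be minimal with $H^j(Q)\ne0$. The quotient of the bar complex $F\Lo_\cE Q$ by $Q$ is filtered by the complexes $\cE_+^{\otimes s}\otimes Q$, $s\ge1$, with degrees lowered by $s$. These have no cohomology below degree $j$. So $H^j(Q)$ embeds in $H^j(F\Lo_\cE Q)$. If $j<r$ we conclude that $H^j(Q)=H^j(Q^G)=0$, a contradiction.
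\end{proof}

\begin{lemma}\label{linear}
The group $H^q(\cB_V)$ vanishes in orders less than $q$. Its part of order $q$ is the quotient $\Hom_G(\cH_q(\Omega),V)$ of the space of cocycles $\Hom_G(\Lambda^q(\fg\otimes\Omega),V)\subset\cE_V$.
\end{lemma}

\begin{proof}
In $\cE$ the order is at least the degree, with equality exactly on $\Lambda(\fg\otimes\Omega)^*$. Each bar factor lowers the degree by one. So order minus degree is nonnegative on $\cB_V$, and it vanishes exactly on $(\Lambda(\fg\otimes\Omega)^*\otimes V)^G$.

An element on which this difference equals one is a sum of terms having either one factor from $(\fg\otimes\Sym^2\Omega)^*$ or one bar factor. Hence the coboundaries in question come from the ideal of $\Lambda(\fg\otimes\Omega)^*$ generated by the differentials of the elements of $(\fg\otimes\Sym^2\Omega)^*$ and by the invariants of positive degree. Invariant multilinear forms on $\fg$ are sums of products of traces \cite{Pr}. So the annihilator of this ideal in $\Lambda^q(\fg\otimes\Omega)$ is $\cH_q(\Omega)$.
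\end{proof}

It remains to exclude classes whose order exceeds their degree.

\section{Forests}\label{sec:for}

We view $E_{ij}\otimes a$, $i\ne j$, as an edge $i\to j$ with label $a\in A$. Let $\Delta$ be a directed graph on $\{1,\dots,n\}$ without loops, having $m_{ij}$ edges from $i$ to $j$. Put
$$C_\Delta=\Bigl(\bigotimes_{i\ne j}\Lambda^{m_{ij}}(E_{ij}\otimes A)\otimes V^*\Bigr)^T.$$
Let $C^{\rm ac}$ be the sum of the $C_\Delta$ over the graphs without directed cycles. Let $C^{\rm for}$ be the sum over the {\em forests}, that is, the graphs which have no cycle when orientations are ignored. Two parallel edges count as a cycle.

Both are subcomplexes of $\Lambda(\fg\otimes A)\otimes V^*$. Indeed, a term of the boundary either deletes an edge and lets it act on $V^*$, or replaces two edges $u\to i\to v$ by one edge $u\to v$ and multiplies their labels. The complex $C^{\rm ac}$ is the sum of the Weyl group conjugates of $C(A)$. It is a Lie algebra form of Volodin's construction; compare \cite{Go}.

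\begin{prop}\label{forest}
We have $H_q(C^{\rm ac}/C^{\rm for})=0$ for $q<n$.
\end{prop}

\begin{proof}
In this proof cycles and components are unoriented, and a {\em bridge} is an edge lying on no cycle. Assign to $\Delta$ the triple
$$\bigl(b_1(\Delta),\ \#\{\text{bridges}\},\ -\#\{\text{components containing a cycle}\}\bigr),$$
where $b_1$ is the first Betti number. We check that no term of the boundary raises this triple in the lexicographic order, and we find the terms which preserve it.

Each term removes one edge and creates at most one new component. So $b_1$ cannot increase, and it is preserved only if a component splits. A deletion which splits a component removes a bridge, and so lowers the second entry. Suppose that replacing $u\to i\to v$ by $u\to v$ splits a component. Then $i$ becomes separated from $u$ and $v$. Every cycle through one of the two edges therefore passes through both, and the cycles of the old and new graphs correspond. If the two edges are bridges, the second entry drops. If not, the set of bridges is unchanged, and the third entry drops unless the new component of $i$ is a tree.

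By a {\em tree of $\Delta$} we mean a component of the graph formed by all $n$ vertices and the bridges. Call such a tree {\em loose} if no other edge meets it. Call it a {\em bead} if exactly two other edges meet it, and these have the form $u\to i\to v$ with $i$ in the tree. We have shown that, in the associated graded complex of $C^{\rm ac}/C^{\rm for}$, the differential just unthreads beads, making them loose.

This complex splits according to the graph $\Delta_0$ obtained by unthreading all the beads. Let $\cL$ be the set of loose trees of $\Delta_0$, and let $s$ be the number of its edges which are not bridges. Then $s\ge1$, since $\Delta_0$ is not a forest. Define a complex $D(s,\cL)$ as follows. In degree $k$ it has one summand $A^{\otimes(s+k)}$ for each way of threading $k$ distinct members of $\cL$, each at a chosen vertex, in some order along the $s$ edges. The differential is the signed sum of the maps which unthread one bead and multiply the two adjacent labels. Threading never creates a directed cycle. So the summand belonging to $\Delta_0$ is obtained from $D(s,\cL)$ by taking coinvariants for the finite group of signed permutations of parallel edges, tensoring with a fixed vector space, and shifting.

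We claim that $D(s,\cL)$ has homology only in degree $|\cL|$. This is a variant of Farmer's theorem on injective words \cite{Fa}, and we prove it for all $s\ge1$ by induction on $|\cL|$. Choose $\tau\in\cL$. The inclusion
$$D(s,\cL\setminus\{\tau\})\lra D(s,\cL)$$
is null homotopic: thread $\tau$, at a fixed vertex, as the first bead on the first edge, and give the new initial edge the label $1$. So the homology of $D(s,\cL)$ embeds in that of the quotient. In the quotient $\tau$ stays threaded and cuts one edge in two. The quotient is thus a sum of copies of $D(s+1,\cL\setminus\{\tau\})$, shifted by one, and the claim follows.

In degree $|\cL|$ no tree is loose. Then every component of the graph contains a cycle, so the graph has at least $n$ edges.
\end{proof}

\section{Power Sums}\label{sec:pow}

Let $Y$ be a finite dimensional vector space, placed in order one, and let $O$ be either $\Sym Y$ or $\Lambda Y$. In the second case $Y$ is odd and the Koszul sign rule applies. Let $\cP$ be the free graded commutative algebra on the vector space $O_+$, with generators $p_f$, $f\in O_+$.

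For a sequence $w=(w_1,\dots,w_m)$ of positive integers, $m\ge1$, let $O_w$ be the algebra $O^{\otimes m}$, made into a $\cP$-module by
$$p_f\longmapsto\sum_{i=1}^mw_if(z_i).$$
Here $f(z_i)$ denotes $f$ placed in the $i$th factor.

A graded module over a connected graded algebra is {\em free through order $m$} if it receives a map from a free module which is bijective in orders $\le m$. This is equivalent to the vanishing of $\Tor_1(-,F)$ in orders $\le m$. A minimal resolution then shows that
\begin{equation}\label{tor}
\Tor_j(-,F)\text{ vanishes in orders }\le m+j-1\qquad(j\ge1).
\end{equation}

\begin{prop}\label{free}
The $\cP$-module $O_w$ is free through order $m$.
\end{prop}

\begin{proof}
We show by induction on $d$ that $\Tor_1^{\cP}(O_w,F)$ vanishes in order $d$, for all $Y$ and all $w$ of length $m\ge d$. The case $d=0$ is clear.

The group in question is a homogeneous polynomial functor of $Y$ of degree $d$, so it vanishes if its multilinear part does. It is therefore enough to write $Y=Y'\oplus Fy$ and to treat the part which is linear in $y$. Primes will denote the objects attached to $Y'$.

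Let $K'$ be the Koszul complex computing $\Tor^{\cP'}(O'_w,F)$. The generators of $\cP$ which are linear in $y$ are the $p_{yf}$ with $f\in O'$. So the part of the Koszul complex of $O_w$ which is linear in $y$ is the cone of
$$O'\otimes K'\lra(K')^{\oplus m},\qquad f\otimes g\longmapsto\bigl(w_if(z_i)g\bigr)_{i}.$$
By induction, $H_1(K')$ vanishes in order $d-1$. We need only prove that the displayed map is injective on $H_0$ in order $d-1$, and for this we may omit the scalars $w_i$.

Let $X^0=O'\otimes O'_w$, write $x$ for the variable in the first factor, and let $\cP'$ act through the second factor. For $I\subset\{1,\dots,m\}$ let $X_I$ be the quotient of $X^0$ obtained by setting $z_i=x$ for $i\in I$, and put $X^s=\bigoplus_{|I|=s}X_I$. The restriction maps form a complex of $\cP'$-modules
\begin{equation}\label{cech}
0\lra X^0\lra X^1\lra\dots\lra X^m\lra0.
\end{equation}
In the variables $x$ and $z_i-x$, this is the tensor product of $O'$ with $m$ copies of the complex $O'\to F$. Its only cohomology is $O'\otimes(O'_+)^{\otimes m}$. Hence (\ref{cech}) is exact in orders less than $m$.

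The map we must study is $X^0\otimes_{\cP'}F\to X^1\otimes_{\cP'}F$. Breaking (\ref{cech}) into short exact sequences, we see that it is injective in order $d-1$ provided that
$$\Tor^{\cP'}_{s-1}(X^s,F)\text{ vanishes in order }d-1\qquad(2\le s\le m).$$
If $|I|=s$, then $X_I=O'_{w'}$, where $w'$ is the sequence of length $m-s+1$ obtained by adding together the entries of $w$ indexed by $I$. By induction this module is free through order $\min(m-s+1,d-1)$. By (\ref{tor}), its $\Tor_{s-1}$ vanishes through order $\min(m-1,d+s-3)$, which is at least $d-1$.
\end{proof}

When $w=(1,\dots,1)$ has length $n$, the map $\cP\to(O^{\otimes n})^{S_n}$ is bijective in orders $\le n$. Indeed, for $k\le n$ the product $p_{f_1}\cdots p_{f_k}$ maps to a nonzero multiple of the symmetrization of $f_1\otimes\dots\otimes f_k\otimes1\otimes\dots\otimes1$, plus terms with fewer nonconstant factors.

\begin{cor}\label{flat}
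Let $\cJ=(\Lambda(\fh\otimes\Omega)^*)^{S_n}$. Let $\fz\subset\fh$ consist of the diagonal matrices which are constant on each block of a partition of $\{1,\dots,n\}$ into $m$ blocks. Then $\Lambda(\fz\otimes\Omega)^*$ is free over $\cJ$ through order $m$.
\end{cor}

\begin{proof}
Take $O=\Lambda\Omega^*$, and let $w$ be the sequence of block sizes. Let $\overline\cP$ be the quotient of $\cP$ by the generators $p_y$, $y\in\Omega^*$. Then $\Lambda(\fz\otimes\Omega)^*=O_w\otimes_\cP\overline\cP$, which is free over $\overline\cP$ through order $m$. The map $\overline\cP\to\cJ$ is bijective in orders $\le n$, and $m\le n$.
\end{proof}

\noindent{\em Remark.} With $O=\Sym Y$, Proposition \ref{free} shows that the polynomial ring in any number of sets of $n$ variables is free over its diagonal invariants through degree $n$. This proves the formula for the character of the diagonal coinvariants in degrees $D\le n$ which Bergeron observed experimentally \cite{Be}. Ercan \cite{Er} proved it for $n\ge\max(D,2D-7)$.

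\section{Computation}\label{sec:comp}

\begin{prop}\label{pure}
Let $A=\Sym\Omega$ with $\dim\Omega<\infty$. For $q<r$, the group $H^q(\cB_V)$ is concentrated in order $q$.
\end{prop}

\begin{proof}
A nonempty graph without directed cycles has nonzero weight. So restriction induces a map $\cB_V\to(C^{\rm ac})^*$. Since $C(A)\subset C^{\rm ac}$, this map is injective on $H^q$ by Proposition \ref{compare}. By Proposition \ref{forest}, so is the composite $\cB_V\to(C^{\rm for})^*$.

Now consider
$$C^+=\Lambda(\fh\otimes\Omega)\otimes C^{\rm for}\subset\Lambda(\fg\otimes A)\otimes V^*.$$
This is a subcomplex, and no bracket occurring in its boundary has a component in $\fh\otimes A$. So $(C^+)^*$ is a differential graded module over $\Lambda(\fh\otimes\Omega)^*$, and hence over $\cJ$. An element of $\cI$ vanishes on any product of diagonal elements with a nonempty forest, because such a product has nonzero weight. The restriction $\cE_V\to(C^+)^*$ is therefore linear over the restriction $\cI\to\cJ$. We obtain a factorization
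$$\cB_V\lra(C^+)^*\Lo_\cJ F\lra(C^{\rm for})^*,$$
and $H^q(\cB_V)$ embeds in the cohomology of the middle term. By Lemma \ref{linear}, it suffices to show that the middle term has no class of degree less than $n$ whose order exceeds its degree.

Filter $C^+$ by the number of edges. A forest with $k$ edges has linearly independent roots $\beta_1,\dots,\beta_k$, and its labels form the space $A^{\otimes k}=\Sym(\Omega^{\oplus k})$. Apart from a weight space of $V^*$ and a shift by $k$, its contribution to the graded complex is the Koszul complex of the surjection
$$(\beta_1,\dots,\beta_k):\fh\otimes\Omega\lra\Omega^{\oplus k}.$$
The kernel is $\fz\otimes\Omega$, where $\fz$ belongs to the partition of the vertices into the $n-k$ components of the forest. Restriction is then a quasi-isomorphism of $\cJ$-modules from the dual Koszul complex to $\Lambda(\fz\otimes\Omega)^*$.

So the cohomology of $(C^+)^*\Lo_\cJ F$ is built from subquotients of copies of the groups $\Tor_j^\cJ(\Lambda(\fz\otimes\Omega)^*,F)$. A class of order $d$ in this group has degree $k+d-j$. If its order exceeds its degree, then $j\ge1$. Corollary \ref{flat} and (\ref{tor}) give $d\ge n-k+j$, so the degree is at least $n$.
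\end{proof}

We return to an arbitrary augmented algebra $A$. Put $\Omega=\fm/\fm^2$ and let $d:A\to\Omega$ be the natural derivation. There is a natural map
$$\chi:H_q(C(A))\lra\bigl(\Lambda^q(\fg\otimes\Omega)\otimes V^*\bigr)_G$$
which replaces each factor $x\otimes a$ by $x\otimes da$.

\begin{theorem}\label{lie}
Suppose that $A$ is a filtered direct limit of smooth $F$-algebras. For $q<r$, the map $\chi$ is an isomorphism onto $(\cH_q(\Omega)\otimes V^*)_G$.
\end{theorem}

\begin{proof}
For a polynomial algebra in finitely many variables, this is the dual of Proposition \ref{compare}, Lemma \ref{linear} and Proposition \ref{pure}. Taking direct limits, we obtain it for all polynomial algebras.

In general, choose a simplicial resolution $A_\bullet\to A$ by polynomial algebras, augmented through $A$, and put $\Omega_p=\fm_p/\fm_p^2$. The cotangent complex of $A$ is the flat module $\Omega^1_{A/F}$, because this is so for smooth algebras and the cotangent complex commutes with filtered direct limits \cite{Q1}. Hence the simplicial vector space $\Omega_\bullet$ is homotopy equivalent to the constant one $\Omega$.

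Each term of $C(A)$ is naturally a sum of direct summands of tensor powers of $A$. So $C(A_\bullet)\to C(A)$ is a quasi-isomorphism, and there is a spectral sequence
$$E^1_{p,q}=H_q(C(A_p))\Longrightarrow H_{p+q}(C(A)).$$
For $q<r$, the map $\chi$ identifies the $q$th row with $(\cH_q(\Omega_\bullet)\otimes V^*)_G$. A functor applied degreewise preserves simplicial homotopies. So this row has homology $(\cH_q(\Omega)\otimes V^*)_G$, concentrated at $p=0$. The theorem follows.
\end{proof}

\section{The Groups $H^i(\slnft,V)$, $i\le n-2$}\label{sec:main}

We shall use the comparison theorem of Nomizu and Pickel \cite{No,Pi} in the following form. If a nilpotent Lie algebra $\mathfrak a$ over $\zq$ acts nilpotently on a $\zq$-vector space $E$, then
$$H_*(\exp\mathfrak a,E)\cong H_*(\mathfrak a,E),$$
naturally in the pair and compatibly with connecting homomorphisms. The general case follows from the finite dimensional one by direct limits.

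Let $A=F\otimes_\zq R$, augmented by $a\otimes f\mapsto af(0)$. This is a filtered direct limit of smooth $F$-algebras, and
$$\Omega=\fm/\fm^2=\begin{cases}\Omega^1_{F/\zq}&R=F\\\Omega^1_{F/\zq}\oplus F\,dt&R=F[t].\end{cases}$$
Applying the comparison theorem to $U(R)$ and extending scalars to $F$ gives
\begin{equation}\label{np}
H_q(U(R),V^*)_0\cong H_q(C(A)).
\end{equation}

The formula $c(g)=dg\cdot g(0)^{-1}$ defines a cocycle $c:\Gamma\to\fg\otimes\Omega$. On matrices congruent to the identity modulo $t$, its $dt$-component is the map $\varphi_1$ of \cite{K2}. Choose $G$-equivariant projections $\Lambda^q(\fg\otimes\Omega)\to\cH_q(\Omega)$, and let $c_q\in H^q(\Gamma,\cH_q(\Omega))$ be the image of the $q$th cup power of $c$. Inflation to $\Gamma$, followed by cup product with the $c_q$, gives a map
$$\kappa^i:\bigoplus_{q=0}^iH^{i-q}\bigl(\slnf,\Hom_G(\cH_q(\Omega),V)\bigr)\lra H^i(\Gamma,V).$$

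\begin{theorem}\label{main}
The map $\kappa^i$ is an isomorphism for $i\le n-2$.
\end{theorem}

\begin{proof}
By \cite{K1}, inflation from $\slnf$ to $\Gamma$ is an isomorphism for constant coefficients. Since $\cH_q(\Omega)^G=0$ for $q>0$, this settles the case of trivial $V$. Assume that $V$ is nontrivial.

Put $N_q=(\cH_q(\Omega)\otimes V^*)_G$, with trivial action of $\Gamma$; thus $N_0=0$. The classes $c_q$ define a morphism
$$\theta:V^*\lra N=\bigoplus_{0<q<r}N_q[q]$$
in the derived category of $F\Gamma$-modules, where $N_q[q]$ lies in homological degree $q$.

By Lemma \ref{tame}(1), $H_q(U(R),N)_0$ equals $N_q$ for $q<r$ and vanishes for $q\ge r$. Cap product with the $1$-cocycle $c$ is a connecting homomorphism. Under the comparison theorem it therefore corresponds to cap product with the Lie algebra cocycle $x\otimes a\mapsto x\otimes da$. So, under (\ref{np}), the map
$$\theta_*:H_q(U(R),V^*)_0\lra H_q(U(R),N)_0$$
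is $\pm q!\,\chi$ for $q<r$, and it is bijective by Theorem \ref{lie}.

Complete $\theta$ to a triangle $M\to V^*\to N$. The homology of $M$ is tame and lies in nonnegative degrees, and we have just shown that $H_j(U(R),M)_0=0$ for $j<r$. By Proposition \ref{reduction}, $H_j(\Gamma,M)=0$ for $j<r$. Hence
$$\theta_*:H_i(\Gamma,V^*)\lra\bigoplus_qH_{i-q}(\Gamma,N_q)$$
is bijective for $i<r$. Its $F$-linear dual is $\kappa^i$, up to signs.
\end{proof}

\begin{cor}
Write the highest weight of $V$ as $(\lambda_1,\dots,\lambda_n)$ with $\sum\lambda_j=0$. If the $\lambda_j$ are not integers, then $H^i(\Gamma,V)=0$ for $i\le n-2$. Otherwise let $q$ be the sum of the positive $\lambda_j$. Then $H^i(\Gamma,V)=0$ for $i<\min(q,n-1)$, and if $q\le n-2$,
$$H^q(\Gamma,V)\cong\Hom_G(\Lambda^q(\fg\otimes\Omega),V).$$
\end{cor}

\begin{proof}
The representation $V$ can occur in $\fg^{\otimes k}$ only if the $\lambda_j$ are integers and $k\ge q$. The quotient $\Lambda^q(\fg\otimes\Omega)/\cH_q(\Omega)$ embeds in a sum of tensor powers $\fg^{\otimes k}$ with $k<q$.
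\end{proof}

\begin{cor}
For $i\le n-2$ we have
$$H^i(\Gamma,\Ad)\cong\bigoplus_{q=1}^iH^{i-q}\bigl(\slnf,(\Lambda^q\Omega)^*\bigr).$$
Consequently
$$H^i(\slnft,\Ad)\cong H^i(\slnf,\Ad)\oplus H^{i-1}(\slnf,\mathfrak{gl}_n(F)).$$
\end{cor}

\begin{proof}
Let $1\le q<n$. By \cite{Pr}, the equivariant maps $\fg^{\otimes q}\to\fg$ are spanned by the traceless parts of words in the $q$ matrices, multiplied by traces of words. On $\mathsf H(q)$, the maps which involve a trace vanish and the remaining $q!$ maps coincide. They are nonzero on $e^{\otimes q}\in\mathsf H(q)$, where $e$ is a regular nilpotent matrix. So $\Hom_G(\mathsf H(q),\Ad)$ is the trivial representation of $S_q$, and
$$\Hom_G(\cH_q(\Omega),\Ad)=(\Lambda^q\Omega)^*.$$
This gives the first formula. The second follows on writing $\Lambda^q\Omega=\Omega^q_{F/\zq}\oplus\Omega^{q-1}_{F/\zq}\,dt$ for $R=F[t]$, and $\mathfrak{gl}_n(F)=F\oplus\Ad$.
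\end{proof}

\begin{cor}
Let $F$ be algebraic over $\zq$ and let $i\le n-2$. If $V=V_\nu$ for a partition $\nu$ with $|\nu|\le i$, then
$$H^i(\slnft,V)\cong H^{i-|\nu|}(\slnf,F).$$
For all other $V$ this group vanishes.
\end{cor}

\begin{proof}
Here $\Omega=F\,dt$. By Kostant \cite{Ko2,Ko3}, the annihilator in $\Lambda\fg$ of the ideal generated by the differentials of $1$-cochains is the direct sum of the irreducible modules generated by the lines $\Lambda^{\dim\mathfrak a}\mathfrak a$, where $\mathfrak a$ runs over the abelian ideals of $\fh\oplus\fu$. Such an ideal lies in $\fu$, so the trace conditions hold automatically. For $q<n$, the abelian ideals of dimension $q$ are given by the Young diagrams $\nu$ with $q$ boxes, placed in the upper right corner of the matrix. Hence $\cH_q(\Omega)=\bigoplus_{|\nu|=q}V_\nu$.
\end{proof}

\section{The Group $H^{n-1}(\slnft,\Ad)$}\label{sec:sharp}

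Let $R=F[t]$, and let $\sigma$ be the automorphism of $H^*(\Gamma,\Ad)$ induced by $t\mapsto2t$.

\begin{theorem}\label{sharp}
Let $n\ge2$. For every integer $d\ge2n-3$, the number $2^d$ is an eigenvalue of $\sigma$ on $H^{n-1}(\slnft,\Ad)$. In particular, $\kappa^{n-1}$ has infinite dimensional cokernel.
\end{theorem}

\begin{proof}
Write $S=\{\alpha_1,\dots,\alpha_r\}$. For $b\in\Pi_\emptyset$ and $k\ge1$, let $\varphi_{s,k}(b)$ be the coefficient of $t^k$ in $b_{s,s+1}/b_{s+1,s+1}$. This is a $1$-cocycle with values in the character $\alpha_s$, and it vanishes on $\Pi_\emptyset\cap\Pi_J$ whenever $\alpha_s\in J$. The sum of the $\alpha_s$ is the character of the $\Pi_\emptyset$-stable line $FE_{1n}\subset\Ad$. So for $\mathbf k=(k_1,\dots,k_r)$ we have an $r$-cocycle
$$\Phi_{\mathbf k}=\varphi_{1,k_1}\cup\dots\cup\varphi_{r,k_r}$$
on $\Pi_\emptyset$ with values in $\Ad$. It vanishes identically on $\Pi_\emptyset\cap\Pi_J$ for every $J\ne\emptyset$.

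Define a $\Gamma$-equivariant map $Z_r\to\Ad$ by using $\Phi_{\mathbf k}$ on tuples of type $\emptyset$, and zero on all other small tuples. If a tuple has type $J\ne\emptyset$, then each of its faces of type $\emptyset$ lies in a coset of $\Pi_\emptyset\cap\Pi_J$. So this map is a cocycle. By Lemma \ref{small} it defines a class in $H^r(\Gamma,\Ad)$ which restricts to $\Phi_{\mathbf k}$. The automorphism $\sigma$ multiplies this class by $2^{k_1+\dots+k_r}$.

To see that enough of these classes are nonzero, identify $\Ad^*$ with $\Ad$ by the trace form. To a polynomial $f=\sum f_{\mathbf k}z_1^{k_1}\cdots z_r^{k_r}$ associate the chain
$$\zeta_f=\sum f_{\mathbf k}\,E_{12}t^{k_1}\wedge\dots\wedge E_{r,r+1}t^{k_r}\otimes E_{n1}\in C(A).$$
The terms of its boundary are obtained from $f$ by setting $z_1=0$, or $z_r=0$, or $z_s=z_{s+1}$. So $\zeta_f$ is a cycle for
$$f=z_1^{d-2r+1}\cdot z_1\cdots z_r\prod_{s<r}(z_s-z_{s+1}),$$
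which is homogeneous of degree $d$. On $U(R)$ the $\varphi_{s,k}$ are homomorphisms. As in the proof of Theorem \ref{main}, the value of $\Phi_{\mathbf k}$ on the class corresponding to $\zeta_f$ under (\ref{np}) may be computed in the Lie algebra, and it is $\pm f_{\mathbf k}$. Any monomial of $f$ thus gives a nonzero class with eigenvalue $2^d$.

Finally, $\sigma$ fixes the classes inflated from $\slnf$, and it multiplies the two components of $c$ by $1$ and $2$. So the image of $\kappa^{n-1}$ lies in the sum of the eigenspaces for $1,2,\dots,2^{n-1}$.
\end{proof}

\noindent{\em Remark.} For $n=2$, the classes $\Phi_{\mathbf k}$ are the maps $\varphi_k$ of \cite[Section 1]{K2}.

\end{document}
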